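\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\title[Preimages of sets of density zero]{On a conjecture due to Erd\H{o}s, Granville, Pomerance, and Spiro concerning $s(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(n)=\sigma(n)-n$. Erd\H{o}s, Granville, Pomerance, and Spiro conjectured in 1990 that $s^{-1}(\cA)$ has density zero whenever $\cA$ does. This is known only for sets $\cA$ that are very thin or have special structure. We prove that the conclusion holds for \emph{every} set $\cA$ of density zero when $n$ is restricted to a fixed set of density $0.7418\ldots$. This set contains all $n$ with a prime factor exceeding $\sqrt n$, together with a positive proportion of the other integers. In particular, $s^{-1}(\cA)$ has upper density less than $0.259$. The same results hold for Erd\H{o}s's function $w_1(n)$, for the arithmetic derivative, for $n-\varphi(n)$, and for the unitary analogue of $s(n)$.
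\end{abstract}

\maketitle

\section{Introduction and background}
Let $f$ denote any one of the five functions
\begin{equation}\label{five}
\begin{gathered}
 s(n)=\sigma(n)-n,\qquad \sigma^*(n)-n,\qquad n-\varphi(n),\\
 w(n)=\sum_{p^\alpha\parallel n}\frac{n}{p^\alpha},\qquad
 D(n)=\sum_{p^\alpha\parallel n}\frac{\alpha n}{p},
\end{gathered}
\end{equation}
where $\sigma^*(n)$ is the sum of the unitary divisors of $n$. Luca and Pomerance \cite{LP} showed that a positive proportion of the even numbers are values of $s$. Gabdullin, Iudelevich, and Luca \cite{GIL} adapted their method to $n+\varphi(n)$. Recently, Campbell \cite{Campbell} answered a question of Erd\H{o}s by showing that the number $V(x)$ of distinct values of $w=w_1$ on $[1,x]$ satisfies $V(x)\gg x$. These proofs count the coincidences among the values at a specially chosen set of integers of small positive density, whose three largest prime factors lie in prescribed ranges.

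The underlying question is whether such a function can compress \emph{any} set of positive density into a set of density zero. Erd\H{o}s, Granville, Pomerance, and Spiro \cite{EGPS} conjectured that $s$ cannot: if $\cA$ has density zero, then so does $s^{-1}(\cA)$. They showed that this would settle a conjecture of Erd\H{o}s on the initial terms of a typical aliquot sequence. The conjecture has been verified for particular sets, such as the primes, the palindromes, the sums of two squares, and the integers with missing digits; see \cite{BDDPT} for references. For sets without structure, the best result known to us is that of Pollack, Pomerance, and Thompson \cite{PPT}, building on Booker \cite{Booker}. It requires $\cA$ to have at most $x^{1/2+o(1)}$ elements up to $x$.

We place no restriction on $\cA$. Let $P_1(n)\ge P_2(n)$ be the two largest prime factors of $n$, counted with multiplicity, and put
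\begin{equation}\label{defG}
 \cG=\bigl\{n: P_1(n)>n^{1/2}\ \text{ or }\ P_1(n)^5P_2(n)^2>n^3\bigr\}.
\end{equation}
This set has density
\begin{equation}\label{density}
 \log 2+\int_{3/7}^{1/2}\log\Bigl(\frac{2t}{3-5t}\Bigr)\frac{dt}{t}=0.7418\ldots.
\end{equation}
We prove in Theorem~\ref{main} that \emph{$\cG\cap f^{-1}(\cA)$ has density zero for every set $\cA$ of density zero}. It follows that $f$ maps every subset of $\cG$ of positive lower density onto a set of positive lower density, which includes the results of \cite{LP} and \cite{Campbell} quoted above. We also obtain, for $n\in\cG$, the first open case of Erd\H{o}s's conjecture on aliquot sequences. We do not prove the full conjecture of \cite{EGPS}, since the integers outside $\cG$ remain untreated.

\subsection{Brief outline}
As in \cite{LP,Campbell}, we bound the number of solutions of $f(n)=f(n')$ by $O(x)$ and apply the Cauchy--Schwarz inequality. Here, however, we may discard only an arbitrarily small proportion of $\cG$.

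If $n=mp$ with $p>\sqrt x$, then the equation is linear in $p$ and $p'$, and its number of solutions is governed by $\gcd(f(m),f(m'))$. The trivial estimate for this gcd loses a power of $\log x$. The arguments of \cite{LP,Campbell} recover the loss by requiring $m$ to have a dominant prime factor, which we cannot do. Our replacement is Lemma~\ref{twocong}, which shows that $m$ and $f(m)$ seldom lie simultaneously in prescribed classes to a large modulus. It uses an observation from \cite{Booker,PPT}, namely that $f(u)$ is much smaller than $u$ when $u$ has no small prime factor. This turns a congruence among three solutions into an equality, which then forces a divisibility relation.

If $p<\sqrt x$, then the linear equation usually has no solution of the required size, and counting its solutions one pair $(m,m')$ at a time is too wasteful. We then write $n=mqp$ and regard $f(n)=f(n')$ as a modular hyperbola in $(p,q)$, by means of a factorization also used in \cite{PPT}. We sieve this hyperbola using Weil's bound, as in the classical treatment of the divisor function in progressions due to Selberg and Hooley. This produces the second condition in \eqref{defG}.

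\section{Preliminaries}
The letters $\ell,p,q,r$, with or without decorations, denote primes. We write $\tau(n)$ and $\omega(n)$ for the numbers of divisors and of distinct prime divisors of $n$, and $v_\ell(n)$ for the exponent of $\ell$ in $n$. We use Mertens's estimates and the bound $\tau(n)=n^{o(1)}$ freely.

We fix $0<\delta<1/100$, put $\eta=1/\log(1/\delta)$, and take $x$ large in terms of $\delta$. Implied constants may depend on $\delta$, except in the expressions $O(\delta)$, $O(\eta)$, $O(\delta x)$, and $O(\eta x)$, where they are absolute. We set
\[
 \lambda=\log\log x,\qquad Z_j=\exp(\lambda^j).
\]
The Brun--Titchmarsh inequality and partial summation give
\begin{equation}\label{BT}
 \sum_{\substack{x^\delta<q\le x\\ q\equiv c \bmod t}}\frac1q\ll\frac1{\varphi(t)}\quad(t\le x^{\delta/2}),
 \qquad
 \sum_{\substack{q\le x\\ q\equiv\pm1\bmod \ell}}\frac1q\ll\frac{\lambda}{\ell}.
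\end{equation}
By the Siegel--Walfisz theorem, the second sum, with either choice of sign, is at least $\lambda/(2\ell)$ when $\ell\le\lambda$.

We require Selberg's sieve in the following form \cite[Theorem 4.1]{HR}. Let $\cS$ be a finite set, with a subset $\cS_\ell$ for each $\ell$ in some set of primes not exceeding $z$. Suppose that $|\bigcap_{\ell\mid t}\cS_\ell|=X\prod_{\ell\mid t}\beta_\ell+R_t$ for each squarefree product $t$ of these primes, where $0\le\beta_\ell\le\min(4/\ell,4/5)$. Then
\begin{equation}\label{Selberg}
 \Bigl|\cS\setminus\bigcup_\ell\cS_\ell\Bigr|\ll X\prod_\ell(1-\beta_\ell)+\sum_{t\le z^2}3^{\omega(t)}|R_t|.
\end{equation}
A standard consequence concerns two linear forms $A_1j+B_1$ and $A_2j+B_2$, where $A_1,A_2$ are coprime and positive and $\Delta=A_1B_2-A_2B_1\ne0$. The number of integers $j$ in an interval of length $T\ge2$ at which both forms are primes exceeding $T^{1/2}$ is
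\begin{equation}\label{twoforms}
 \ll\frac{T}{(\log T)^2}\prod_{\ell\mid A_1A_2\Delta}\Bigl(1+\frac1\ell\Bigr).
\end{equation}

Finally, we recall the classical estimate for points on a modular hyperbola.

\begin{lemma}\label{hyperbola}
Let $\gcd(c,k)=1$. Let $I$ and $J$ be arithmetic progressions with at most $k$ terms and with common differences coprime to $k$. Then the number of $(u,v)\in I\times J$ with $uv\equiv c\bmod k$ is
\[
 \varphi(k)k^{-2}|I||J|+O\bigl(\tau(k)^2k^{1/2}(\log 2k)^2\bigr).
\]
\end{lemma}

\begin{proof}
Dividing $u$ and $v$ by the common differences modulo $k$, we may assume that $I$ and $J$ are intervals. Expand their indicator functions in additive characters modulo $k$. The coefficient at a frequency $h$ with $|h|\le k/2$ is $\ll1/(1+|h|)$. The pair of frequencies $(0,0)$ gives the main term. Each other pair $(h_1,h_2)$ gives a Kloosterman sum, whose absolute value is at most $\tau(k)\gcd(h_1,h_2,k)^{1/2}k^{1/2}$ by Weil's bound \cite[Corollary 11.12]{IK}. Summing over these pairs gives the error term.
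\end{proof}

\section{Main construction}
Put $\eps=1$ for the first two functions in \eqref{five}, $\eps=-1$ for the third, and $\eps=0$ for the last two. Then
\[
 F(n)=n+\eps f(n)
\]
is one of the positive multiplicative functions $\sigma(n)$, $\sigma^*(n)$, $\varphi(n)$, and $n$. We have $f(1)=0$, $f(p)=1$, and
\begin{equation}\label{rule}
 f(uv)=F(u)f(v)+f(u)v\qquad\text{if }\gcd(u,v)=1.
\end{equation}
For integers $m$ and $m'$, we always write
\[
 a=f(m),\quad b=F(m)=m+\eps a,\quad a'=f(m'),\quad b'=F(m').
\]
Thus, for distinct primes $p,q\nmid m$,
\begin{equation}\label{linear}
 f(mp)=ap+b,\qquad f(mpq)=apq+b(p+q+\eps).
\end{equation}

The definitions show that $f(n)\le n\log n$, that $\sum_{n\le x}f(n)/n\ll x$, and that $f(n)\ge n/\ell$ if $\ell\parallel n$. If $u\le x$ is squarefree and its prime factors are all at least $Y\ge2\log x$, then
\begin{equation}\label{rough}
 f(u)\le u\Bigl(\prod_{\ell\mid u}\Bigl(1+\frac1\ell\Bigr)-1\Bigr)\le\frac{2u\log x}{Y}.
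\end{equation}

\subsection{Regular integers}
If $\eps\ne0$, put $y=\lambda$ and $y_0=\lambda/(\log\lambda)^2$. If $\eps=0$, let $y\ge5$ and $B_0$ be constants depending on $\delta$, to be chosen in Lemma~\ref{regular}. For a positive integer $u$, let $u^\flat$ be its largest divisor composed of primes at most $y$, and let $u^\sharp=u/u^\flat$. We call $m\le x$ \emph{regular} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] At least two primes exceeding $x^\delta$ divide $m$, no prime power $\ell^j>y/2$ with $j\ge2$ divides $m$, and $a\ge\delta m$.
\item[(R2)] Each of the intervals $(Z_3,Z_4]$ and $(Z_4^6,Z_5]$ contains a prime divisor of $m$. The largest divisor of $m$ composed of primes at most $Z_5^5$ is at most $Z_6$.
\item[(R3)] We have $\gcd(a^\sharp,m)=1$ and $\sum_{\ell\mid ab,\ \ell>y}1/\ell\le1$.
\item[(R4)] We have $\ell^2\nmid a$ for $y<\ell\le x^{\delta/4}$. The integer $a^\sharp$ has at most $\lambda^2$ prime divisors, and at most $\lambda^{1/2}$ of them are at most $Z_7$.
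\item[(R5)] If $\eps=0$, then $m^\flat,a^\flat\le B_0$. If $\eps\ne0$, then $m^\flat\le\exp(\lambda^{1/2})$, no prime in $(y_0,y]$ divides $am$, and $v_\ell(b)>v_\ell(m)$ for all $\ell\le y_0$.
\end{itemize}
The treatment of the small primes in (R5) follows \cite{LP}. Since $b=m+\eps a$, every regular $m$ satisfies
\begin{equation}\label{conseq}
 \gcd(a^\sharp,mb)=1,\qquad a^\flat\ll m^\flat,\qquad a^\flat=m^\flat\ \text{ if }\eps\ne0.
\end{equation}

\begin{lemma}\label{regular}
With a suitable choice of $y$ and $B_0$ when $\eps=0$, we have
\[
 \frac1{\log x}\sum_{\substack{m\le x\\ m\text{ not regular}}}\frac1m=O(\eta).
\]
\end{lemma}

\begin{proof}
Give $m\le x$ the mass $1/(m\log x)$, and take means with respect to these masses. The multiples of $t$ have mass $\ll1/t$. The integers with no prime divisor in $(U_1,U_2]$ have mass $\ll\log U_1/\log U_2$. The logarithm of the largest divisor of $m$ composed of primes at most $U$ has mean $\ll\log U$. Hence (R2) fails on a set of mass $\ll1/\lambda$. The bound on $m^\flat$ in (R5) fails on a set of mass $o(1)$ if $\eps\ne0$.

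The integers with at most one prime divisor exceeding $x^\delta$ have mass $O(\eta)$. So do those exactly divisible by no prime $\ell\le1/\delta$, and all other integers satisfy $a\ge\delta m$. The condition on prime powers in (R1) fails on a set of mass $\ll y^{-1/2}$. We henceforth assume (R1).

Suppose that $\eps\ne0$ and $\ell>y$. Since $F(q^j)<2q^j\le y$ for each $q^j\parallel m$ with $j\ge2$, the relation $\ell\mid b$ requires a prime $q\mid m$ with $q\equiv-\eps\bmod\ell$. By \eqref{BT}, the mean of $\sum_{\ell\mid b,\,\ell>y}1/\ell$ is therefore $\ll\sum_{\ell>y}\lambda/\ell^2\ll1/\log y$. The same sum bounds the mass of those $m$ for which some $\ell>y$ divides both $m$ and $a$, because $\ell$ then divides $F(m/\ell)$ by \eqref{linear}. If $\eps=0$, then the mean is $\ll1/y$, and no such $\ell$ exists. We may thus assume that $\gcd(a^\sharp,m)=1$ and $\sum_{\ell\mid b,\,\ell>y}1/\ell\le1/2$.

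Next, for $t\le x^{\delta/2}$ and $T\ge1$, we claim that
\begin{equation}\label{divides}
 \text{the $m$ with $t\mid a$ and $\gcd(t,m)\le T$ have mass $\ll T/\varphi(t)$.}
\end{equation}
Write $m=m_1q$ with $q>x^\delta$, so that $a=f(m_1)q+F(m_1)$. The integer $t_0=\gcd(t,f(m_1))$ divides $F(m_1)$ and hence $m_1$, so $t_0\le T$. Given $m_1$, the prime $q$ lies in one class modulo $t/t_0$. The claim now follows from \eqref{BT}.

Apply \eqref{divides} with $T=1$ and $t=\ell$ or $\ell^2$, for $y<\ell\le x^{\delta/4}$. The square of such a prime divides $a$ on a set of mass $\ll1/y$. The sum of the reciprocals of those dividing $a$ has mean $\ll1/y$. Their number has mean $\ll\lambda$, and the number not exceeding $Z_7$ has mean $\ll\log\lambda$. Only $O(1)$ larger primes divide $a$. By Markov's inequality, (R3) and (R4) hold outside a set of mass $\ll1/\log y+o(1)$.

If $\eps=0$, first fix $y$ so large that the losses depending on $y$ total at most $\eta$. Then choose a constant $T$ with $m^\flat\le T$ outside a set of mass $\eta$. By \eqref{divides}, the exponents in $a$ of the finitely many primes $\ell\le y$ are bounded outside a further set of mass $\eta$. This gives (R5) for a suitable $B_0$.

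If $\eps\ne0$, then $\sum_{y_0<\ell\le y}1/\ell=o(1)$. So we may discard the $m$ divisible by such an $\ell$ and then, by \eqref{divides}, those for which $a$ is. For $\ell\le y_0$, let $\omega_\ell(m)$ count the primes $q\parallel m$ with $q\equiv-\eps\bmod\ell$, so that $v_\ell(b)\ge\omega_\ell(m)$. The mass of the $m$ with $v_\ell(b)\le v_\ell(m)$ is at most the mean of the multiplicative function $(3/2)^{v_\ell(m)-\omega_\ell(m)}$. Bounding this mean by an Euler product, we find that it is
\[
 \ll\exp\Bigl(-\frac13\sum_{\substack{q\le x\\ q\equiv-\eps\bmod\ell}}\frac1q\Bigr)\le\exp\Bigl(-\frac{(\log\lambda)^2}{6}\Bigr).
\]
The sum of this bound over $\ell\le y_0$ is $o(1)$.
\end{proof}

Let $\cM_d$ be the set of regular $m$ with $m^\flat=d$, and put $W=\log x/(d\log y)$. Whenever $\cM_d$ is nonempty, (R5) and Mertens's estimate give
\begin{equation}\label{W}
 d=(\log x)^{o(1)},\qquad W\ge(\log x)^{1/2},\qquad \sum_{\substack{u\le x\\ u^\flat=d}}\frac1u\ll W.
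\end{equation}

For a finite set $\cN$ of integers, let $E(\cN)$ be the number of $(n,n')\in\cN^2$ with $f(n)=f(n')$.

\begin{lemma}\label{classes}
Let $\cN=\bigcup_d\cN^{(d)}$, where each element of $\cN^{(d)}$ has the form $mu$ with $m\in\cM_d$, $\gcd(m,u)=1$, and $u^\flat=1$. If $E(\cN^{(d)})\ll x/(d\log y)$ uniformly in $d$, then $E(\cN)\ll x$.
\end{lemma}

\begin{proof}
If $\eps\ne0$, then $f(mu)=\eps(bF(u)-mu)$. By (R5), the largest divisor of this integer composed of primes at most $y_0$ is $d$. So the sets $f(\cN^{(d)})$ are disjoint, and $E(\cN)=\sum_dE(\cN^{(d)})$. If $\eps=0$, then there are at most $B_0$ values of $d$, and $E(\cN)\le B_0\sum_dE(\cN^{(d)})$ by the Cauchy--Schwarz inequality. In both cases we conclude by noting that $\sum_{d=d^\flat}1/d\ll\log y$.
\end{proof}

\subsection{Two simultaneous congruences}
The following lemma is the key to treating cofactors $m$ of arbitrary shape. The first congruence alone gives the bound $K+1$. We save more than any power of $\log x$, even when the modulus is nearly as large as $m$.

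\begin{lemma}\label{twocong}
Let $M\le2x$, $g\ge Z_6$, $K=M/g\ge Z_6$, and $\gcd(c,g)=1$. The number of regular $m\le M$ with
\[
 m\equiv c\bmod g\qquad\text{and}\qquad f(m)\equiv0\bmod g
\]
is $\ll K(\log x)^2/Z_3$.
\end{lemma}

\begin{proof}
We first show that each regular $m\le M$ has a factorization $m=e\ell u$ into pairwise coprime factors such that, for some $L\in\{Z_4,Z_5\}$,
\begin{equation}\label{factor}
 e\le K/Z_3,\qquad Z_3<\ell\le L,\qquad f(u)\le g/L^4.
\end{equation}
List the prime powers exactly dividing $m$ in increasing order of the primes, and let $e_0$ be the longest initial product not exceeding $K$. By (R2), $e_0$ includes all primes up to $Z_5^5$ that divide $m$. Among them are primes $\ell'\in(Z_3,Z_4]$ and $\ell''\in(Z_4^6,Z_5]$, each of which divides $m$ exactly once by (R1).

If $e_0=m$, take $(e,\ell,u,L)=(m/\ell',\ell',1,Z_4)$. Otherwise, the next term of the list is a prime $p>Z_5^5$ with $e_0p>K$, and $m/e_0$ is squarefree. There are two cases.
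\begin{itemize}
\item If $e_0p>KZ_4^5$, take $(e,\ell,u,L)=(e_0/\ell',\ell',m/e_0,Z_4)$. By \eqref{rough}, we have $f(u)\le2M\log x/(e_0p)\le g/Z_4^4$.
\item If $e_0p\le KZ_4^5$, take $(e,\ell,u,L)=(e_0p/\ell'',\ell'',m/(e_0p),Z_5)$. Then $e\le K/Z_4$ and $u\le g$, and \eqref{rough} gives $f(u)\le2g\log x/Z_5^5\le g/Z_5^4$.
\end{itemize}
This proves \eqref{factor}.

Now fix $L$ and $e$, and consider the solutions $m=e\ell u$ of the two congruences that satisfy \eqref{factor}. Since $F(m)\equiv m\equiv c\bmod g$, both $e$ and $F(e)$ are coprime to $g$. By \eqref{rule}, there are residues $c_1$ and $c_2$, independent of $\ell$ and $u$, such that
\[
 \ell u\equiv c_1\bmod g,\qquad f(\ell u)\equiv c_2\bmod g,\qquad\gcd(c_1,g)=1.
\]
For each prime $\ell$ that occurs, choose one corresponding $u$ and put
\[
 \nu_\ell=\ell f(\ell u)-\ell u=\ell(\ell+\eps)f(u).
\]
Then
\begin{equation}\label{nu}
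 \nu_\ell\equiv\ell c_2-c_1\bmod g,\qquad0\le\nu_\ell\le2g/L^2,\qquad\ell\mid\nu_\ell.
\end{equation}

Suppose that at least three primes occur. Fix two of them, $\ell_1$ and $\ell_2$, and let $\ell$ be any other. By \eqref{nu}, the integer
\[
 (\ell_1-\ell_2)\nu_\ell+(\ell_2-\ell)\nu_{\ell_1}+(\ell-\ell_1)\nu_{\ell_2}
\]
is divisible by $g$ and has absolute value at most $6g/L<g$. It therefore vanishes. Reducing it modulo $\ell$, we see that $\ell$ divides
\[
 \nu=\ell_2\nu_{\ell_1}-\ell_1\nu_{\ell_2}.
\]
Now $\nu\equiv(\ell_1-\ell_2)c_1\not\equiv0\bmod g$, because $L<g$. Hence $0<|\nu|\le x$, and only $O(\log x)$ primes $\ell$ occur.

Given $e$ and $\ell$, the integer $u\le M/(e\ell)$ lies in one class modulo $g$. The number of solutions is therefore
\[
 \ll\log x\sum_{e\le K/Z_3}\Bigl(\frac{K}{eZ_3}+1\Bigr)\ll\frac{K(\log x)^2}{Z_3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{gcdsum}
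Fix $m\in\cM_d$. For $m'\in\cM_d$ with $b'\ne b$, put
\[
 g=\gcd(a,a')^\sharp,\qquad \mathfrak S=\prod_{\substack{\ell\mid b-b'\\ \ell>y,\ \ell\nmid ab}}\Bigl(1+\frac1\ell\Bigr).
\]
Then $\sum g\,\mathfrak S/m'\ll W$, where the sum is over those such $m'$ that satisfy $m'>m$ and $m'\equiv m\bmod g$.
\end{lemma}

\begin{proof}
We always have $g\mid a^\sharp$, $\gcd(g,m)=1$, and $\mathfrak S\ll\lambda$. We divide the sum into three ranges.

\emph{The range $Z_6\le g\le m'/Z_6$.} By (R4), there are $\ll2^{\lambda^2}$ choices for $g$. For each of them, Lemma~\ref{twocong} shows that the sum of $g/m'$ over a dyadic interval is $\ll(\log x)^2/Z_3$. This range contributes $\ll\lambda2^{\lambda^2}(\log x)^3/Z_3\ll1$.

\emph{The range $g>m'/Z_6$.} Since $m<m'$, we have $a^\sharp/g\le Z_6\log x\le Z_7$. By (R4), there are at most $2^{\sqrt\lambda}$ choices for $g$. Also, $m'=m+jg$ with $1\le j\le Z_6$, and $g/m'\le1/j$. This range contributes $\ll2^{\sqrt\lambda}\lambda^7=(\log x)^{o(1)}$, which is $\ll W$ by \eqref{W}.

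\emph{The range $g<Z_6$.} Here $g$ is squarefree by (R4). Expand $\mathfrak S$ as a sum of $1/t$ over squarefree divisors $t$ of $b-b'$ that are coprime to $ab$, and hence to $g$. The terms with $t>x^{\delta/4}$ total at most $1$ by the divisor bound. We may therefore omit them at the cost of a factor $2$.

Fix $g$ and $t$, and write $m'=m_2q_1q_2$ with $q_1,q_2>x^\delta$. Modulo $g$, we have
\[
 m_2q_1q_2\equiv m,\qquad f(m_2)q_1q_2+F(m_2)(q_1+q_2+\eps)\equiv0.
\]
Both $m_2$ and $F(m_2)$ are units modulo $g$, since $b'\equiv m'\equiv m$. So $m_2$ determines $q_1q_2$ and $q_1+q_2$ modulo $g$, which leaves at most $2^{\omega(g)}$ classes for $(q_1,q_2)$. Modulo $t$, the product $F(m_2)(q_1+\eps)(q_2+\eps)$ equals the unit $b$, which leaves at most $t$ classes. Since $gt\le x^{\delta/2}$, the estimates \eqref{BT} and \eqref{W} show that this range contributes
\[
 \ll W\sum_{\substack{g\mid a^\sharp\\ g\text{ squarefree}}}\frac{g\,2^{\omega(g)}}{\varphi(g)^2}\sum_{t\ge1}\frac1{\varphi(t)^2}
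 \ll W\prod_{\ell\mid a^\sharp}\Bigl(1+O\Bigl(\frac1\ell\Bigr)\Bigr).
\]
The product is bounded, by (R3).
\end{proof}

\subsection{Integers with a prime factor above the square root}
Let $\cN_1$ be the set of $n=mp\le x$ such that $m$ is regular, $m\le x^{1/2-\delta}$, and $p>x^{1/2}$.

\begin{lemma}\label{rangeone}
All but $O(\eta x)$ of the $n\le x$ with $P_1(n)>n^{1/2}$ belong to $\cN_1$, and $E(\cN_1)\ll x$.
\end{lemma}

\begin{proof}
We may assume that $n>\delta x$. Write $n=mp$ with $p=P_1(n)$, so that $m\le x^{1/2}$. Each $m$ arises from at most $\pi(x/m)\ll x/(m\log x)$ integers $n$. Hence the $m>x^{1/2-\delta}$ account for $O(\delta x)$ integers, and by Lemma~\ref{regular} the irregular $m$ account for $O(\eta x)$. For the remaining $n$, we have $p>\delta x^{1/2+\delta}>x^{1/2}$.

By Lemma~\ref{classes}, it suffices to show that there are $\ll x/(d\log y)$ solutions of
\begin{equation}\label{collision}
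 ap+b=a'p'+b'
\end{equation}
with $mp,m'p'\in\cN_1$ and $m,m'\in\cM_d$. If $b=b'$, then $ap=a'p'$ and $p>a'$, so that $p=p'$, $a=a'$, and $m=m'$. These diagonal solutions number $\ll xW/\log x=x/(d\log y)$.

For the other solutions we have $b\ne b'$, and we may assume that $m<m'$. Put $G=\gcd(a,a')$. Then $G\mid b-b'$, and hence $G\mid m-m'$. In the notation of Lemma~\ref{gcdsum}, we have $G\ll dg$ by \eqref{conseq}. The integer solutions of \eqref{collision} have the form
\[
 (p,p')=\Bigl(p_0+\frac{a'}{G}j,\ p_0'+\frac aGj\Bigr),
\]
and these two forms have determinant $(b-b')/G$. As $0<p\le x/m$, the integer $j$ lies in an interval of length $T=xG/(ma')$, where $x^\delta\le T\le x$. By \eqref{twoforms}, (R1), and (R3), the number of prime solutions is
\[
 \ll\frac{xG}{ma'(\log x)^2}\prod_{\ell\mid aa'(b-b')}\Bigl(1+\frac1\ell\Bigr)
 \ll\frac{xd\log y}{(\log x)^2}\cdot\frac{g\,\mathfrak S}{mm'}.
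\]
Summing over $m'$ by Lemma~\ref{gcdsum} and over $m$ by \eqref{W}, we obtain the bound $xW^2d\log y/(\log x)^2=x/(d\log y)$.
\end{proof}

\subsection{Integers with no prime factor above the square root}
Let $\cN_2$ be the set of $n=mqp\in(\delta x,x]$ such that $m$ and $mq$ are regular, $f(mq)^\sharp$ is squarefree, and
\begin{equation}\label{shape}
 x^\delta q\le p\le x^{1/2-\delta},\qquad p^5q^2\ge x^{3+\delta}.
\end{equation}
These inequalities imply that $p>x^{3/7}$, $q\ge x^{1/4+3\delta}$, and $m\le x^{1/4-2\delta}$. In particular, $q\ge x^\delta m$, and $n$ determines $m$, $q$, and $p$.

\begin{lemma}\label{covertwo}
All but $O(\eta x)$ of the $n\le x$ with $n\in\cG$ and $P_1(n)\le n^{1/2}$ belong to $\cN_2$.
\end{lemma}

\begin{proof}
Assume that $n>\delta x$, and write $n=mqp$ with $p=P_1(n)$ and $q=P_2(n)$. Then $p^5q^2>\delta^3x^3$ and $x^{1/5}<q\le p\le x^{1/2}$. The sum of $1/(pq)$ over the pairs of this kind that violate \eqref{shape} is $O(\delta)$, so these pairs account for $O(\delta x)$ integers. Each value of $mq$ arises from $\ll x/(mq\log x)$ integers $n$, and the sum of $1/q$ is bounded absolutely. By Lemma~\ref{regular}, there are $O(\eta x)$ integers for which $m$ or $mq$ is irregular.

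For the remaining $n$, suppose that $\ell^2\mid f(mq)=aq+b$ with $\ell>y$. Then $\ell>x^{\delta/4}$ by (R4), and $\ell\nmid a$ by \eqref{conseq}. If $Q<q\le2Q$, then $\ell^2\le mq\log x$ and $q\ge x^\delta m$ give $\ell\le Qx^{-\delta/4}$. For given $m$ and $Q$, the number of such $q$ is at most $\sum_\ell(Q/\ell^2+1)\ll Qx^{-\delta/4}$. Since $p\le x/(mQ)$, summing over $m$ and over dyadic $Q$ gives $o(x)$ integers.
\end{proof}

For $mqp$ and $m'q'p'$ in $\cN_2$, we use the notation
\begin{gather*}
 A=f(m'q')=a'q'+b',\qquad B=F(m'q')=b'(q'+\eps),\qquad k=A^\sharp,\\
 \kappa=aB+bm,\qquad k_0=\gcd(k,a\kappa),\qquad k_1=k/k_0.
\end{gather*}
These quantities depend only on $m$, $m'$, and $q'$, and $k$ is squarefree. By \eqref{linear}, the equation $f(mqp)=f(m'q'p')$ reads
\begin{equation}\label{Phi}
 \Phi(p,q)=Ap'+B,\qquad\text{where}\quad\Phi(u,v)=auv+b(u+v+\eps).
\end{equation}
We also have the identity
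\begin{equation}\label{factorPhi}
 (au+b)(av+b)=a\bigl(\Phi(u,v)-B\bigr)+\kappa.
\end{equation}

\begin{lemma}\label{sievehyp}
Fix $m$, $m'$, and $q'$ as above, and let $1\le P,Q\le k$. The number of solutions of \eqref{Phi} in primes $p,q,p'>x^{1/5}$ with $P<p\le2P$ and $Q<q\le2Q$ is
\[
 \ll\frac{PQ\log y}{k(\log x)^3}\,2^{\omega(\gcd(k,\kappa))}+x^{\delta/6}(kk_0)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $h\mid k$, let $\rho(h)$ be the number of solutions of $\Phi(u,v)\equiv B\bmod h$, and let $\ell\mid k$. If $\ell\mid a$, then $\ell\nmid b$ by \eqref{conseq}, and $\rho(\ell)=\ell$. If $\ell\nmid a$, then \eqref{factorPhi} gives $\rho(\ell)=2\ell-1$ when $\ell\mid\kappa$, and $\rho(\ell)=\ell-1$ otherwise. Hence
\[
 \rho(k)\le k\,2^{\omega(\gcd(k,\kappa))},\qquad\rho(k_0)\le k_0x^{o(1)},\qquad\rho(k_1)=\varphi(k_1).
\]

Let $\cS$ be the set of integer points $(u,v)\in(P,2P]\times(Q,2Q]$ with $\Phi(u,v)\equiv B\bmod k$. We sieve $\cS$ by the primes $\ell\le z=x^{\delta/100}$ that do not divide $k$. The excluded set $\Omega_\ell\subset(\mathbb Z/\ell\mathbb Z)^2$ is defined as follows.
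\begin{itemize}
\item If $\ell\le y$ or $\ell\mid ab$, then $\Omega_\ell$ is given by $uv=0$, and $|\Omega_\ell|=2\ell-1$.
\item Otherwise, $\Omega_\ell$ is given by $uv(\Phi(u,v)-B)=0$. Solving $\Phi(u,v)=B$ for $u$ shows that $3\ell-4\le|\Omega_\ell|\le4\ell$.
\end{itemize}
In the second case, $\ell\nmid A$. So every pair $(p,q)$ to be counted survives the sieve.

Let $t$ be a squarefree product of sieving primes. The congruence modulo $k_0$ and the conditions $(u,v)\in\Omega_\ell$ for $\ell\mid t$ select $\rho(k_0)\prod_{\ell\mid t}|\Omega_\ell|$ classes modulo $tk_0$. In each class, $au+b$ and $av+b$ run through progressions with at most $k_1$ terms. Their common difference $atk_0$ is coprime to $k_1$. By \eqref{factorPhi}, the remaining condition is that their product be congruent to the unit $\kappa$ modulo $k_1$. Lemma~\ref{hyperbola} shows that each class contains
\[
 \frac{\varphi(k_1)}{k_1^2}\cdot\frac{PQ}{(tk_0)^2}+O\bigl(k_1^{1/2}x^{o(1)}\bigr)
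\]
points of $\cS$. Thus \eqref{Selberg} applies with
\[
 X=\frac{PQ\rho(k)}{k^2},\qquad\beta_\ell=\frac{|\Omega_\ell|}{\ell^2},\qquad R_t\ll t^2(kk_0)^{1/2}x^{o(1)}.
\]
The remainder terms total $\ll z^6x^{o(1)}(kk_0)^{1/2}\ll x^{\delta/6}(kk_0)^{1/2}$. By (R3) for $m$ and for $m'q'$, we have $\sum_{\ell\mid abk,\,\ell>y}1/\ell\le2$. Therefore
\[
 \prod_\ell(1-\beta_\ell)\ll\frac1{(\log y)^2}\Bigl(\frac{\log y}{\log z}\Bigr)^3\ll\frac{\log y}{(\log x)^3},
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{averages}
In the following estimates, $m$, $m'$, and $q'$ range over values as above with $m,m'\in\cM_d$.
\begin{itemize}
\item[(i)] For fixed $m'$ and $q'$, we have $\sum_m2^{\omega(\gcd(k,\kappa))}/m\ll W$.
\item[(ii)] For fixed $m\ne m'$, we have $\sum_{q'}k_0^{1/2}/q'\le x^{o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We pass to a small divisor, in the manner of van der Corput and Landreau. Put $h=\gcd(k,\kappa)\le x$ and $C=\lceil2/\delta\rceil$. The product $t$ of the $\lfloor\omega(h)/C\rfloor$ smallest prime divisors of $h$ satisfies $t\le x^{\delta/2}$ and $\omega(h)\le C(\omega(t)+1)$. Thus
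\[
 2^{\omega(h)}\ll\sum_{\substack{t\mid k,\ t\mid\kappa\\ t\le x^{\delta/2}}}2^{C\omega(t)}.
\]
Write $m=m_1r$ with $r>x^\delta$. Then
\[
 \kappa=B\bigl(f(m_1)r+F(m_1)\bigr)+m_1F(m_1)\,r(r+\eps).
\]
As a polynomial in $r$, this is nonzero modulo each $\ell\mid k$. Indeed, $\ell\nmid B$ by \eqref{conseq} for $m'q'$. If the constant and linear coefficients both vanished, then $\ell$ would divide $F(m_1)$ and $f(m_1)$, and hence both $a$ and $b$, contrary to \eqref{conseq}.

So, given $m_1$, the condition $t\mid\kappa$ confines $r$ to at most $2^{\omega(t)}$ classes modulo $t$. By \eqref{BT} and \eqref{W}, the sum in (i) is
\[
 \ll W\sum_{t\mid k}\frac{2^{(C+1)\omega(t)}}{\varphi(t)},
\]
which is $\ll W$ by (R3) for $m'q'$.

(ii) As in \cite{LP,Campbell}, we eliminate the prime $q'$. Since $a'B=b'(A-m')$, we have
\[
 a'\kappa\equiv H\bmod A,\qquad\text{where}\quad H=a'mb-am'b'.
\]
Thus $k_0\mid aH$.

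We claim that $H\ne0$. If $H=0$, then \eqref{conseq} gives $a^\sharp=(a')^\sharp$. When $\eps=0$, it follows from $a'm^2=a(m')^2$ that $m^\sharp=(m')^\sharp$, and so $m=m'$. When $\eps\ne0$, it follows from \eqref{conseq} that $a=a'$. Then
\[
 0=mb-m'b'=(m-m')(m'+b),
\]
and again $m=m'$. This proves the claim.

There are consequently $x^{o(1)}$ possible values of $k_0$. Each divides $a'q'+b'$ and is coprime to $a'$ by \eqref{conseq}, so it confines $q'$ to one class modulo $k_0$. Moreover, $k_0\le m'q'\log x\le(q')^2$. The sum of $k_0^{1/2}/q'$ over this class is therefore $\ll\log x$.
\end{proof}

\begin{lemma}\label{rangetwo}
We have $E(\cN_2)\ll x$.
\end{lemma}

\begin{proof}
By Lemma~\ref{classes}, it suffices to show that there are $\ll x/(d\log y)$ solutions of $f(mqp)=f(m'q'p')$ in $\cN_2$ with $m,m'\in\cM_d$.

\emph{Solutions with $m\ne m'$.} By symmetry, assume that $p\le p'$. Let $P<p\le2P$ and $Q<q\le2Q$, where $P$ and $Q$ are powers of $2$. By (R1) and \eqref{conseq},
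\begin{equation}\label{ksize}
 \frac{m'q'}{d}\ll k\le m'q'\log x\le\frac{x\log x}{P}.
\end{equation}
Since $m'q'>\delta x/p'\ge\delta x^{1/2+\delta}$, we have $P,Q\le k$, and Lemma~\ref{sievehyp} applies. The last inequality in \eqref{shape} gives $PQ\gg x^{\delta/2}(x/P)^{3/2}$. Together with \eqref{ksize}, this yields
\[
 k^{1/2}\le x^{-\delta/3}\,\frac{PQ}{k}.
\]
The sum of $PQ$ over the dyadic pairs with $PQ\le x/m$ is $\ll(x/m)\log x$. So, by Lemma~\ref{sievehyp} and \eqref{ksize}, the number of solutions is
\[
 \ll\frac{xd\log y}{(\log x)^2}\sum_{m',q'}\frac1{m'q'}\sum_m\frac{2^{\omega(\gcd(k,\kappa))}}{m}
 +x^{1-\delta/6}d\log x\sum_{m\ne m'}\frac1{mm'}\sum_{q'}\frac{k_0^{1/2}}{q'}.
\]
By Lemma~\ref{averages} and \eqref{W}, this is
\[
 \ll\frac{xd\log y}{(\log x)^2}W^2+x^{1-\delta/7}\ll\frac{x}{d\log y}.
\]

\emph{Solutions with $m=m'$ and $q\ne q'$.} Assume that $q<q'$, and put $G=\gcd(aq+b,aq'+b)$. The equation
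\[
 (aq+b)p+b(q+\eps)=(aq'+b)p'+b(q'+\eps)
\]
confines $p\le x/(mq)$ to one class modulo $(aq'+b)/G$. It thus has $\ll xG/(m^2qq')+1$ solutions.

By \eqref{conseq}, we have $G^\flat\ll d$, and $G^\sharp$ is coprime to $a$. Hence $G^\sharp$ divides $q'-q$. For fixed $m$ and $q$, it follows that $\sum_{q'}G/q'\ll d\,\tau(aq+b)\log x\le x^{o(1)}$. Also, \eqref{shape} gives $q,q'\le(x^{1-\delta}/m)^{1/2}$. Since $m>x^\delta$, the number of solutions is
\[
 \ll\sum_{x^\delta<m\le x}\Bigl(\frac{x^{1+o(1)}}{m^2}+\frac{x^{1-\delta}}{m}\Bigr)\ll x^{1-\delta/2}.
\]

\emph{Solutions with $m=m'$ and $q=q'$.} Here $p=p'$. Since $mq\in\cM_d$ and $mq\le x^{4/7}$, there are $\ll xW/\log x=x/(d\log y)$ such solutions.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $f$ be one of the functions in \eqref{five}, and let $\cG$ be as in \eqref{defG}. For each $\xi>0$, there are constants $C$ and $x_0$ such that
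\begin{equation}\label{mainineq}
 \bigl|\{n\le x:n\in\cG,\ f(n)\in\cA\}\bigr|\le\xi x+C\bigl(x\,|\cA\cap[1,Cx]|\bigr)^{1/2}
\end{equation}
for all $x\ge x_0$ and all sets $\cA$ of positive integers. Consequently, if $\cA$ has density zero, then $\cG\cap f^{-1}(\cA)$ has density zero, and $f^{-1}(\cA)$ has upper density less than $0.259$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{rangeone} and \ref{covertwo}, all but $O(\eta x)$ elements of $\cG\cap[1,x]$ lie in $\cN_1\cup\cN_2$. Since $\sum_{n\le x}f(n)/n\ll x$, only $O(\delta x)$ integers $n\le x$ have $f(n)>x/\delta$. Choose $\delta$ so small that these exceptions number at most $\xi x$.

For $i\in\{1,2\}$, let $R_i(v)$ be the number of $n\in\cN_i$ with $f(n)=v$. The Cauchy--Schwarz inequality gives
\[
 \sum_{v\in\cA,\ v\le x/\delta}R_i(v)\le|\cA\cap[1,x/\delta]|^{1/2}E(\cN_i)^{1/2}.
\]
Lemmas~\ref{rangeone} and \ref{rangetwo} now give \eqref{mainineq}. If $\cA$ has density zero, then the last term in \eqref{mainineq} is $o(x)$. As $\xi$ is arbitrary, $\cG\cap f^{-1}(\cA)$ has density zero.

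It remains to verify \eqref{density}. Replacing $n$ by $x$ on the right-hand sides of the inequalities in \eqref{defG} changes $|\cG\cap[1,x]|$ by $o(x)$. The first inequality then holds for $(\log2+o(1))x$ integers $n\le x$. The other elements are the multiples of $pq$, where
\[
 p=x^t,\qquad q=x^u,\qquad \tfrac37<t\le\tfrac12,\qquad \tfrac{3-5t}{2}<u\le t.
\]
Each such multiple determines $p$ and $q$, since $x/(pq)<q$. There are $o(x)$ such pairs $(p,q)$, so the number of these multiples is $x\sum1/(pq)+o(x)$. By Mertens's estimate, the sum tends to $\iint du\,dt/(ut)$, which is the integral in \eqref{density}.
\end{proof}

\begin{corollary}\label{images}
Let $\cS$ be a set of positive integers such that $\cS\cap\cG$ has positive lower density. This holds, for example, if $\cS$ has lower density at least $0.259$ or is a residue class. Then $f$ takes $\gg_\cS x$ distinct values on $\cS\cap[1,x]$ for all large $x$, and $f(\cS)$ has positive lower density.
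\end{corollary}

\begin{proof}
Apply \eqref{mainineq} with $\xi$ less than the lower density of $\cS\cap\cG$, and with $\cA$ the set of positive values of $f$ on $\cS\cap[1,x]$. This gives $|\cA\cap[1,Cx]|\gg_\cS x$, which proves both assertions. The class $c\bmod t$ contains $\gg_tx$ integers $mp\le x$ with $m\le x^{1/3}$, $m\equiv c\bmod t$, $p>x^{1/2}$, and $p\equiv1\bmod t$, and these belong to $\cG$.
\end{proof}

Let $s_j$ denote the $j$th iterate of $s$. Erd\H{o}s's conjecture asserts that, for each fixed $j$, the ratio $s_{j+1}(n)/s_j(n)$ is close to $s(n)/n$ for almost all $n$. The case $j=1$ is known from \cite{Erdos} and \cite[Section 5]{EGPS}: for each $\xi>0$, the set $\cA_\xi$ of $n$ for which $|s_2(n)/s(n)-s(n)/n|\le\xi$ fails has density zero. The next result gives the case $j=2$ on $\cG$.

\begin{corollary}
For each $\xi>0$, all $n\in\cG$ outside a set of density zero satisfy
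\[
 \Bigl|\frac{s_3(n)}{s_2(n)}-\frac{s(n)}{n}\Bigr|\le2\xi.
\]
In particular, almost all $n\in\cG$ with $s(n)<n$ satisfy $n>s(n)>s_2(n)>s_3(n)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, almost all $n\in\cG$ have $n\notin\cA_\xi$ and $s(n)\notin\cA_\xi$, which gives the inequality. For the last assertion, the density of the $n$ with $1-2\xi\le s(n)/n<1$ tends to $0$ with $\xi$, since $s(n)/n$ has a continuous limiting distribution \cite{Davenport}.
\end{proof}

\section{Conclusion}
Theorem~\ref{main} reduces the conjecture of Erd\H{o}s, Granville, Pomerance, and Spiro to the integers with
\[
 P_1(n)\le n^{1/2}\qquad\text{and}\qquad P_1(n)^5P_2(n)^2\le n^3.
\]
The second inequality marks the point at which the error $k^{1/2}$ from Weil's bound overtakes the main term $PQ/k$. We have made no use of cancellation in the sums over $m$ and $k$, and it would be of interest to know how far such cancellation could enlarge $\cG$. Integers whose prime factors are all below a small power of $n$ appear to require a different method. The same integers stand in the way of the question, raised in \cite{Campbell}, of whether $V(x)/x$ has a limit, and this question also remains open.

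\subsection*{AI disclosure}
This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
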